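\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand\dom{\operatorname{dom}}
\newcommand\sd{\operatorname{\mathbf{sd}}}
\newcommand\SD{\operatorname{SD}}
\newcommand\myRe{\operatorname{Re}}
\newcommand\myIm{\operatorname{Im}}
\newcommand\bR{{\mathbb R}}
\newcommand\bZ{{\mathbb Z}}
\newcommand\cV{{\mathcal V}}
\newcommand\al{\alpha}
\newcommand\la{\lambda}
\newcommand\ph{\varphi}
\newcommand\ov{\overline}

\begin{document}

\title[Energy-dependent Sturm--Liouville equations]
{A short solution of the inverse spectral problem for
energy-dependent Sturm--Liouville equations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Hryniv and Pronska characterized the Dirichlet eigenvalues and norming
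constants of energy-dependent Sturm--Liouville equations with singular
potentials and showed that these data determine the equation. We give a
short proof of both results in their original generality, without
quoting any inverse spectral theorem or spectral asymptotics. The proof
rests on one triangular factorization of a scalar integral operator. If
the triangular factor is applied to the constant function, the
logarithmic derivative of the result yields both potentials.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to give a simple solution of the inverse
spectral problem for the equation
\begin{equation}\label{eq:spr}
    -y''+qy+2\la py=\la^2y
\end{equation}
on $(0,1)$, subject to
\begin{equation}\label{eq:bc}
    y(0)=y(1)=0.
\end{equation}
The real potentials $p\in L_2(0,1)$ and $q\in W_2^{-1}(0,1)$ are to be
found from the eigenvalues and norming constants, and the operator
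$-d^2/dx^2+q$ is assumed positive.

Inverse scattering for equations like~\eqref{eq:spr} goes back to
M.~Jaulent and C.~Jean~\cite{JJ}, and the problem on an interval, for
regular potentials, to M.~Gasymov and G.~Guseinov~\cite{GG}. In the above
class, R.~Hryniv and N.~Pronska~\cite{HP} proved uniqueness and described
all possible spectral data. Their reduction to a Dirac system was later
applied to two spectra~\cite{Pr2}, to scattering~\cite{HM}, and to
resonances~\cite{KMM}. N.~Bondarenko and A.~Gaidel~\cite{BG} treated
complex potentials by the method of spectral mappings and obtained
uniqueness, local stability, and sufficient conditions for solvability.
We know of no proof of the full characterization other than that
of~\cite{HP}.

That proof takes as given the solution of the inverse problem for Dirac
operators in the AKNS form~\cite{AHM} and the direct spectral analysis of
\cite{Pr1,Pr3}. It then compares Dirac operators of two different forms
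by means of a hyperbolic system for a matrix kernel. Finally, the Dirac
operator has an extra eigenvalue at zero with an undetermined norming
constant, and double commutation~\cite{Te} is used to show that $p$
and~$q$ do not depend on this constant.

We use none of these tools. As in~\cite{HP}, we write $q=v'+v^2$ and pass
to a first-order system. Three observations then shorten the argument.
First, $v$ can be chosen so that the extra norming constant equals~$1$
(Lemma~\ref{lem:v}). Second, the system is one complex equation, whose
solution~$\ph_0$ at $\la=0$ encodes both the potentials and the boundary
condition at $x=1$ (Lemmas~\ref{lem:a} and~\ref{lem:orth}). Third, the
coefficient of that equation is $-XH$, where $H$ is an explicit series
built from the data and $X$ comes from a triangular factorization
(Theorem~\ref{thm:fact}). This is verified in a few lines directly for
$H\in L_2$, with no differentiation of kernels and no smooth
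approximation.

The framework is classical. The complex equation and its relation to
convolution operators are due to M.~Krein~\cite{Kr}; see the
survey~\cite{De}, which reaches the $L_2$ case by approximation.
Orthogonalizing free solutions by a triangular operator is the idea of
I.~Gelfand and B.~Levitan~\cite{GL}, and the factorization is that of
I.~Gohberg and M.~Krein~\cite{GK}. Krein's method was applied to Dirac
operators with non-smooth potentials in~\cite{AHM,MP}, and a gauge
transformation like~\eqref{eq:phi} below appears in~\cite{HP,HM}. Our
contribution is the shorter route through this material that the three
observations provide. Everything is proved below except for textbook
analysis and the basic properties of $-d^2/dx^2+q$ stated in
Section~\ref{sec:pre}.

Section~\ref{sec:pre} also contains the statements of the theorems. The
complex equation is derived in Section~\ref{sec:red}, and its
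transformation operators are constructed in Section~\ref{sec:tr}.
Sections~\ref{sec:ex} and~\ref{sec:un} deal with existence and
uniqueness, and Section~\ref{sec:alg} records the resulting algorithm.

\emph{Notations.} We write $L_2$ for the complex space $L_2(0,1)$ with
scalar product $(f,g)=\int_0^1f\ov g$, and $L_{2,\bR}$ for the set of its
real-valued elements. Further, $\bZ^*:=\bZ\setminus\{0\}$, $\chi_x$ is
the operator of multiplication by the indicator of $(0,x)$, and
\[
    e_\la(x):=e^{2i\la x},\qquad
    \hat f(\la):=\int_0^1f(t)e^{-2i\la t}\,dt.
\]
Thus $\hat f$ is entire, and $\hat f(\la)=(f,e_\la)$ for real~$\la$.

\section{Preliminaries and main results}\label{sec:pre}

Let $q=r'$ with $r\in L_{2,\bR}$. Following~\cite{SS1,SS2}, put
$y^{[1]}:=y'-ry$ and interpret $-y''+qy$ as
\[
    \ell(y):=-\bigl(y^{[1]}\bigr)'-ry',\qquad y,\,y^{[1]}\in AC[0,1].
\]
Then \eqref{eq:spr} is a linear system for $(y,y^{[1]})$ with integrable
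coefficients, so its Cauchy problems are uniquely solvable. Adding a
constant to $r$ changes neither $\ell$ nor the value of $y^{[1]}$ at a
zero of~$y$.

Let $A$ act as $\ell$ on those $y$ that satisfy~\eqref{eq:bc} and have
$\ell(y)\in L_2$. We use the following standard facts~\cite{SS1,SS2}: $A$
is self-adjoint and bounded below, its spectrum is discrete, and its
closed quadratic form is
\[
    \mathfrak a[y]=\|y'\|^2-2\myRe(ry,y'),\qquad
    y\in W_2^1(0,1),\quad y(0)=y(1)=0.
\]
Problem \eqref{eq:spr}--\eqref{eq:bc} corresponds to the operator pencil
\[
    T_{p,q}(\la)y:=\la^2y-2\la py-Ay,\qquad y\in\dom A,
\]
which we study under the hypothesis of~\cite{HP}:
\begin{itemize}
\item[(A)] the potentials $p\in L_2$ and $q\in W_2^{-1}(0,1)$ are real,
and $A>0$.
\end{itemize}

The spectrum $\sigma(T_{p,q})$ consists of those $\la$ for which
$T_{p,q}(\la)$ has no bounded inverse. As $\dom A$ is compactly embedded
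in $C[0,1]$, the operator $(\la^2-2\la p)A^{-1}$ is compact, and so every
such $\la$ is an eigenvalue. If $y$ is its eigenfunction, then
\[
    \la^2\|y\|^2-2\la(py,y)-(Ay,y)=0.
\]
Since $(Ay,y)>0$, all eigenvalues are real and nonzero.

\begin{definition}
Let $\la\in\sigma(T_{p,q})$, and let $y$ be the eigenfunction with
$y^{[1]}(0)=\la$. The \emph{norming constant} of $\la$ is
\begin{equation}\label{eq:al}
    \al:=2\int_0^1y^2\,dx-\frac2\la\int_0^1py^2\,dx.
\end{equation}
All such pairs $(\la,\al)$ form the \emph{spectral data} $\sd(T_{p,q})$.
\end{definition}

The two theorems of this section are the main results of~\cite{HP}.

\begin{theorem}\label{thm:uniq}
If two pencils satisfying \textup{(A)} have the same spectral data, then
they have the same potentials $p$ and $q$.
\end{theorem}

\begin{definition}
The class $\SD$ consists of the sets $\{(\la_n,\al_n)\}_{n\in\bZ^*}$ such
that
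\begin{enumerate}
\item[(i)] $(\la_n)$ is a strictly increasing sequence of nonzero real
numbers, and $(\la_n-\pi n-h)\in\ell_2(\bZ^*)$ for some $h\in\bR$;
\item[(ii)] all $\al_n$ are positive, and $(\al_n-1)\in\ell_2(\bZ^*)$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:exist}
A set belongs to $\SD$ if and only if it equals $\sd(T_{p,q})$ for some
pencil satisfying \textup{(A)}.
\end{theorem}

\section{Reduction to the Krein system}\label{sec:red}

If $v\in L_{2,\bR}$, then $q:=v'+v^2$ has the primitive
$r=v+\int_0^xv^2$ in $L_{2,\bR}$. For $y\in AC[0,1]$, the functions
$y^{[1]}$ and $y'-vy$ differ by the absolutely continuous function
$(r-v)y$, and differentiating it gives
\begin{equation}\label{eq:fact}
    \ell(y)=-\Bigl(\frac d{dx}+v\Bigr)(y'-vy).
\end{equation}
Hence $(Ay,y)=\|y'-vy\|^2>0$ for nonzero $y\in\dom A$, that is, $A>0$.
The converse is well known (cf.~\cite{KPST,HP}); we need it with an
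additional normalization.

\begin{lemma}\label{lem:v}
If $A>0$, then $q=v'+v^2$ for some $v\in L_{2,\bR}$ with
\begin{equation}\label{eq:norm}
    \int_0^1\exp\Bigl(-2\int_0^xv(t)\,dt\Bigr)dx=1.
\end{equation}
\end{lemma}

\begin{proof}
A nontrivial real solution $y$ of $\ell(y)=0$ has at most one zero in
$[0,1]$. Indeed, otherwise let $f$ equal $y$ between two zeros and $0$
elsewhere. Then $f\ne0$, while the identity $(yy^{[1]})'=(y')^2-2ryy'$
gives $\mathfrak a[f]=0$, contrary to $A>0$.

Consequently, there is a real solution $s_1$ with $s_1(0)=1$ and
$s_1(1)=0$, and it is positive on $[0,1)$. Let $s_0$ be the solution with
$s_0(0)=0$ and $s_0^{[1]}(0)=1$. The Wronskian
$s_0's_1-s_0s_1'=s_0^{[1]}s_1-s_0s_1^{[1]}$ is identically~$1$, so
$s_0/s_1$ strictly increases on $[0,1)$. As $s_0(1)\ne0$, it follows that
$s_0>0$ on $(0,1]$. Thus $s:=s_0+s_1$ is positive on $[0,1]$, and
$(s_0/s)'=s^{-2}$ yields
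\[
    \int_0^1s^{-2}\,dx=\frac{s_0(1)}{s(1)}=1.
\]
Since $s(0)=1$, the function $v:=s'/s=r+s^{[1]}/s\in L_{2,\bR}$
satisfies~\eqref{eq:norm}. Finally,
$(v-r)'=(s^{[1]}/s)'=-rv-(v-r)v=-v^2$, so that $q=v'+v^2$.
\end{proof}

Now take any $p,v\in L_{2,\bR}$ and let $q=v'+v^2$. For real $\la$, denote
by $(u_\la,y_\la)$ the solution of
\begin{equation}\label{eq:sys}
    u'+vu=(2p-\la)y,\qquad y'-vy=\la u
\end{equation}
with $u(0)=1$ and $y(0)=0$. By~\eqref{eq:fact}, $y_\la$
solves~\eqref{eq:spr}, and $y_\la^{[1]}(0)=\la$. Therefore
\begin{equation}\label{eq:spec}
    \sigma(T_{p,q})=\{\la\in\bR\setminus\{0\}\mid y_\la(1)=0\}.
\end{equation}
For $z_\la:=u_\la+iy_\la$, system~\eqref{eq:sys} reads
$z_\la'=i(\la-p)z_\la+(ip-v)\ov{z_\la}$. Set
$\theta(x):=\int_0^xp(t)\,dt$ and
\begin{equation}\label{eq:phi}
    w_\la:=e^{i(\theta-\la x)}z_\la,\qquad
    \ph_\la:=e^{i(\theta+\la x)}z_\la,\qquad
    a:=(ip-v)e^{2i\theta}.
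\end{equation}
Then $w_\la'=a\ov{\ph_\la}$, and we arrive at the \emph{Krein system}
\begin{equation}\label{eq:krein}
    \ph_\la=e_\la w_\la,\qquad
    w_\la(x)=1+\int_0^xa(t)\ov{\ph_\la(t)}\,dt.
\end{equation}
For an arbitrary $a\in L_2$, system~\eqref{eq:krein} is equivalent to the
real-linear Cauchy problem $w'=ae_{-\la}\ov w$, $w(0)=1$. Hence it has
exactly one solution, and this solution vanishes nowhere.

For $\la=0$ we have $y_0=0$ and $u_0=\exp(-\int_0^xv)$, whence
\begin{equation}\label{eq:phi0}
    \ph_0(x)=\exp\int_0^x\bigl(ip(t)-v(t)\bigr)\,dt.
\end{equation}
In particular, \eqref{eq:norm} says that $\|\ph_0\|=1$.

\begin{lemma}\label{lem:a}
Every $a\in L_2$ arises via~\eqref{eq:phi} from some $p,v\in L_{2,\bR}$.
\end{lemma}

\begin{proof}
Solve~\eqref{eq:krein} for $\la=0$ and define real $p$ and $v$ by
$ip-v:=\ph_0'/\ph_0\in L_2$. Then \eqref{eq:phi0} holds, and so
$a=\ph_0'/\ov{\ph_0}=(ip-v)\ph_0/\ov{\ph_0}=(ip-v)e^{2i\theta}$.
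\end{proof}

The spectral data can be read off from the scalar products of the
functions~$\ph_\la$.

\begin{lemma}\label{lem:orth}
For real $\la$ and $\mu$,
\begin{equation}\label{eq:CD}
    (\la-\mu)(\ph_\la,\ph_\mu)
       =e^{i(\la-\mu)}\myIm\bigl(z_\la(1)\ov{z_\mu(1)}\bigr).
\end{equation}
Moreover,
\begin{enumerate}
\item[(a)] a real $\la\ne0$ is an eigenvalue of $T_{p,q}$ if and only if
$\ph_\la\perp\ph_0$;
\item[(b)] the $\ph_\la$ with $\la\in\sigma(T_{p,q})\cup\{0\}$ are
pairwise orthogonal;
\item[(c)] the norming constant of an eigenvalue $\la$ equals
$\|\ph_\la\|^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
From $w_\la'=a\ov{\ph_\la}$ and $\ph_\la'=2i\la\ph_\la+a\ov{w_\la}$ we
obtain the Christoffel--Darboux identity
\[
    \bigl(\ph_\la\ov{\ph_\mu}-\ov{w_\la}w_\mu\bigr)'
        =2i(\la-\mu)\ph_\la\ov{\ph_\mu}.
\]
By~\eqref{eq:phi}, the differentiated expression equals
$2ie^{i(\la-\mu)x}\myIm(z_\la\ov{z_\mu})$, and integration
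gives~\eqref{eq:CD}. Since $z_0(1)>0$, claims (a) and (b) follow from
\eqref{eq:CD} and~\eqref{eq:spec}.

By~\eqref{eq:sys}, $(u_\la y_\la)'=\la u_\la^2+(2p-\la)y_\la^2$. For an
eigenvalue $\la$, this gives
$\int_0^1u_\la^2=\int_0^1(1-2p/\la)y_\la^2$. Hence
$\|\ph_\la\|^2=\int_0^1(u_\la^2+y_\la^2)$ coincides with~\eqref{eq:al}.
\end{proof}

\section{Transformation operators}\label{sec:tr}

Let $\cV$ be the algebra of Hilbert--Schmidt operators $K$ in $L_2$ whose
kernels $K(x,t)$ vanish for $t>x$. With respect to the Hilbert--Schmidt
scalar product $\langle\cdot,\cdot\rangle$, it is a closed subspace with
orthogonal complement $\cV^*:=\{K^*\mid K\in\cV\}$. Volterra integral
operators with square integrable kernels have spectral radius zero, so
the Neumann series shows that $I+\cV$ is a group. Every $X\in I+\cV$
satisfies $\chi_xX=\chi_xX\chi_x$; equivalently, $X^*$ leaves the
subspace $\chi_xL_2$ invariant.

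We call $X\in I+\cV$ a \emph{transformation operator} for $a\in L_2$ if
$Xe_\la=\ph_\la$ for all real $\la$, with $\ph_\la$ determined
by~\eqref{eq:krein}. For $X=I+K$, set
\[
    k_x(t):=K(x,x-t)\quad\text{for }0<t<x,\qquad
    k_x(t):=0\quad\text{for }t>x.
\]
Then $k_x\in\chi_xL_2$ for a.e.\ $x$. The following criterion, an
integrated form of the classical differential identity for Krein's
kernel (cf.~\cite{De}), serves both the direct and the inverse problem.

\begin{lemma}\label{lem:crit}
Suppose that $X\in I+\cV$, $a\in L_2$, and
\begin{equation}\label{eq:key}
    k_x=X^*\chi_xa\qquad\text{for a.e. }x\in(0,1).
\end{equation}
Then $X$ is a transformation operator for $a$.
\end{lemma}

\begin{proof}
Let $\psi:=Xe_\la$. For a.e.\ $x$,
\begin{align*}
    \psi(x)&=e_\la(x)+\int_0^xk_x(t)e_\la(x-t)\,dt\\
       &=e_\la(x)\bigl(1+(k_x,e_\la)\bigr)
        =e_\la(x)\bigl(1+(\chi_xa,\psi)\bigr).
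\end{align*}
This is~\eqref{eq:krein}, and so $\psi=\ph_\la$.
\end{proof}

\begin{lemma}\label{lem:X}
Every $a\in L_2$ has a transformation operator.
\end{lemma}

\begin{proof}
Written out, \eqref{eq:key} is the equation
\[
    K(x,x-t)=a(t)+\int_t^xa(s)\ov{K(s,t)}\,ds,\qquad 0<t<x<1,
\]
which we solve by iteration (cf.~\cite[Sect.~2]{AHM}). Define
$K_n\in\cV$ by $K_0(x,x-t):=a(t)$ and
$K_{n+1}(x,x-t):=\int_t^xa(s)\ov{K_n(s,t)}\,ds$. Minkowski's inequality
gives
\[
    \|K_{n+1}(x,\cdot)\|\le\int_0^x|a(s)|\,\|K_n(s,\cdot)\|\,ds.
\]
Thus the antilinear iteration map is bounded on $\cV$, and by induction
$\|K_n(x,\cdot)\|\le\|a\|\bigl(\int_0^x|a|\bigr)^n/n!$. Hence
$K:=\sum_{n\ge0}K_n$ converges in $\cV$ and solves the equation.
\end{proof}

The next theorem produces a transformation operator without prior
knowledge of~$a$. When an operator in $L_2$ is applied to a function on
$(-1,1)$, the restriction of that function to $(0,1)$ is meant.

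\begin{theorem}\label{thm:fact}
Let $H\in L_2(-1,1)$, let $F$ be the integral operator in $L_2$ with
kernel $H(x-t)$, and suppose that $S:=I+F$ is positive and boundedly
invertible. Then exactly one $X\in I+\cV$ satisfies
\begin{equation}\label{eq:XSX}
    XSX^*=I,
\end{equation}
and this $X$ is a transformation operator for $a:=-XH$.
\end{theorem}

\begin{proof}
\underline{Step~1.} For $X=I+K$ with $K\in\cV$, equality~\eqref{eq:XSX}
is equivalent to
\begin{equation}\label{eq:upper}
    XS-I=KS+F\in\cV^*.
\end{equation}
Indeed, \eqref{eq:XSX} gives $XS=(X^{-1})^*\in I+\cV^*$. Conversely,
\eqref{eq:upper} implies that $XSX^*-I\in\cV^*$; being self-adjoint, this
operator lies in $\cV\cap\cV^*=\{0\}$.

Now \eqref{eq:upper} means that
$\langle KS^{1/2},LS^{1/2}\rangle=-\langle F,L\rangle$ for all $L\in\cV$.
The left-hand side is a scalar product on $\cV$ equivalent to the
original one. By the Riesz representation theorem, there is exactly one
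such~$K$.

\underline{Step~2.} In terms of kernels, \eqref{eq:upper} states that
\[
    K(x,t)+H(x-t)+\int_0^xK(x,s)H(s-t)\,ds=0
\]
for a.e.\ $(x,t)$ with $t<x$. Replacing $t$ by $x-t$ and $s$ by $x-s$, we
get Krein's equation
\begin{equation}\label{eq:K}
    k_x(t)+H(t)+\int_0^xH(t-s)k_x(s)\,ds=0,\qquad 0<t<x.
\end{equation}
In other words, $\chi_x(Sk_x+H)=0$ for a.e.\ $x$. Since
$\chi_xX=\chi_xX\chi_x$, it follows that
\[
    \chi_xXSk_x=-\chi_xXH=\chi_xa.
\]
The function $XSk_x=(X^{-1})^*k_x$ already lies in $\chi_xL_2$, because
$k_x$ does. Thus $(X^{-1})^*k_x=\chi_xa$. This is~\eqref{eq:key}, and
Lemma~\ref{lem:crit} applies.
\end{proof}

\section{Recovering the pencil: Existence}\label{sec:ex}

Fix an element $\sd=\{(\la_n,\al_n)\}_{n\in\bZ^*}$ of $\SD$ and put
\[
    \la_0:=0,\qquad \al_0:=1,\qquad \nu_n:=\pi n+h\quad(n\in\bZ).
\]
The numbers $\la_n$, $n\in\bZ$, are distinct, and their order will play
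no role. The functions $e_{\nu_n}$ form an orthonormal basis of $L_2$,
and the norms
\[
    \|\al_n^{-1/2}e_{\la_n}-e_{\nu_n}\|
        \le|\al_n^{-1/2}-1|+2|\la_n-\nu_n|
\]
are square summable. Therefore the formula
\[
    Ge_{\nu_n}:=\al_n^{-1/2}e_{\la_n},\qquad n\in\bZ,
\]
defines a bounded operator $G$ such that $G-I$ is of Hilbert--Schmidt
class. The next two lemmas are standard (cf.~\cite[Ch.~3]{Yo}
and~\cite{MP}, respectively), and we include their short proofs.

\begin{lemma}\label{lem:G}
The operator $G$ is boundedly invertible.
\end{lemma}

\begin{proof}
Otherwise, by the Fredholm alternative, both $G$ and $G^*$ have
nontrivial null spaces. Take $f\ne0$ with $G^*f=0$. Then
$\hat f\not\equiv0$ and $\hat f(\la_n)=0$ for all $n$.

A zero $\mu$ of $\hat f$ can be divided out. Indeed,
$g(t):=2i\int_0^tf(s)e^{2i\mu(t-s)}\,ds$ vanishes at $0$ and $1$ and
satisfies $g'=2i(f+\mu g)$, so that $(\la-\mu)\hat g(\la)=\hat f(\la)$.
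Repeating this as many times as the order of the zero $\la_m$, we find,
for each $m\in\bZ$, a function $f_m\in L_2$ such that
$\hat f_m(\la_n)\ne0$ exactly when $n=m$. Then $G^*f_m$ is a nonzero
multiple of $e_{\nu_m}$. Hence $G^*$ has dense range and $G$ is
injective, a contradiction.
\end{proof}

\begin{lemma}\label{lem:H}
The series
\begin{equation}\label{eq:H}
    H:=\sum_{n\in\bZ}\bigl(\al_n^{-1}e_{\la_n}-e_{\nu_n}\bigr)
\end{equation}
converges in $L_2(-1,1)$, and $GG^*-I$ has the kernel $H(x-t)$.
\end{lemma}

\begin{proof}
With $\delta_n:=\la_n-\nu_n$, the $n$-th term of the series equals
\[
    (\al_n^{-1}-1)e_{\nu_n}(t)+2it\,\al_n^{-1}\delta_ne_{\nu_n}(t)
        +O(\delta_n^2)
\]
uniformly in $n$ and $|t|\le1$. Apart from the factor $t$, the first two
summands give orthogonal series on $(-1,1)$ with coefficients in
$\ell_2$, and the third gives a uniformly convergent series. The second
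claim follows from the expansion
\[
    GG^*f-f=\sum_{n\in\bZ}\bigl(\al_n^{-1}(f,e_{\la_n})e_{\la_n}
        -(f,e_{\nu_n})e_{\nu_n}\bigr)
\]
and the identity $(f,e_\la)e_\la(x)=\int_0^1e_\la(x-t)f(t)\,dt$.
\end{proof}

Thus Theorem~\ref{thm:fact} applies to $S:=GG^*$. Since $XG$ is
invertible for every $X\in I+\cV$, equality~\eqref{eq:XSX} holds if and
only if $XG$ is unitary.

\begin{proof}[Proof of Theorem~\ref{thm:exist}, existence of the pencil]
Let $X$ and $a$ be given by Theorem~\ref{thm:fact} for $S=GG^*$. Take $p$
and $v$ from Lemma~\ref{lem:a} and put $q:=v'+v^2$; then (A) holds
by~\eqref{eq:fact}. As $XG$ is unitary, the functions
\[
    XGe_{\nu_n}=\al_n^{-1/2}\ph_{\la_n},\qquad n\in\bZ,
\]
form an orthonormal basis of $L_2$. In particular,
$\ph_{\la_n}\perp\ph_0$ and $\|\ph_{\la_n}\|^2=\al_n$ for $n\ne0$. By
Lemma~\ref{lem:orth}(a) and~(c), each such $\la_n$ is an eigenvalue of
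$T_{p,q}$ with norming constant $\al_n$. If there were another eigenvalue
$\la$, then by Lemma~\ref{lem:orth}(b) the nonzero function $\ph_\la$
would be orthogonal to the whole basis. Hence $\sd(T_{p,q})=\sd$.
\end{proof}

\section{Recovering the pencil: Uniqueness}\label{sec:un}

We now start from a pencil $T_{p,q}$ satisfying (A). Choose $v$ as in
Lemma~\ref{lem:v}, define $a$ by~\eqref{eq:phi}, and let $X$ be the
transformation operator of Lemma~\ref{lem:X}. We first prove the
remaining half of Theorem~\ref{thm:exist}, using a Pr\"ufer angle.

\begin{lemma}\label{lem:direct}
The set $\sd(T_{p,q})$ belongs to $\SD$, with $h=\int_0^1p(t)\,dt$.
\end{lemma}

\begin{proof}
By~\eqref{eq:krein},
\[
    w_\la(x)=1+(X^*\chi_xa,e_\la),\qquad x\in[0,1],\quad\la\in\bR.
\]
The map $x\mapsto X^*\chi_xa\in L_2$ is continuous, hence has compact
range, and $e_\la\to0$ weakly as $|\la|\to\infty$. Therefore
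$w_\la(x)\to1$ uniformly in $x$. Being jointly continuous and nowhere
zero, $w_\la(x)$ has a continuous argument $\eta(x,\la)$ with
$\eta(0,\la)=0$. For large $|\la|$ we have $\myRe w_\la>0$ on $[0,1]$, so
that $\eta$ is then the principal value of the argument. Also,
$\eta(1,0)=h$ by~\eqref{eq:phi0}.

Put $g:=\widehat{X^*a}$ and $\omega(\la):=\la-h+\eta(1,\la)$. Then
$w_\la(1)=1+g(\la)$, the function $\omega$ is smooth, $\omega(0)=0$, and
\[
    z_\la(1)=|1+g(\la)|e^{i\omega(\la)},\qquad
    \omega(\la)=\la-h+O(|g(\la)|)\quad\text{as }|\la|\to\infty.
\]
Dividing \eqref{eq:CD} by $\la-\mu$ and letting $\mu\to\la$, we obtain
\[
    \|\ph_\la\|^2=|1+g(\la)|^2\omega'(\la)
       =|1+g(\la)|^2+\myIm\bigl[g'(\la)\bigl(1+\ov{g(\la)}\bigr)\bigr].
\]
Thus $\omega$ is an increasing bijection of $\bR$. By~\eqref{eq:spec},
the eigenvalues are $\la_n:=\omega^{-1}(\pi n)$, $n\in\bZ^*$. Their
norming constants $\al_n=\|\ph_{\la_n}\|^2$ are positive, and as
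$|n|\to\infty$,
\[
    \la_n-\pi n-h=O(|g(\la_n)|),\qquad
    \al_n-1=O(|g(\la_n)|+|g'(\la_n)|).
\]
Since $g$ vanishes at infinity, the intervals $(\la_n,\la_n+\delta)$ are
disjoint for some $\delta>0$. The Sobolev inequality on these intervals
gives $\sum_n|f(\la_n)|^2\le C\|f\|^2_{W_2^1(\bR)}$ for every
$f\in W_2^1(\bR)$. By Plancherel's theorem this applies to $f=g$ and
$f=g'$, so both remainders are in~$\ell_2(\bZ^*)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniq}]
By Lemma~\ref{lem:direct}, the operator $G$ of Section~\ref{sec:ex} can
be built from the set $\sd(T_{p,q})$ alone. Lemma~\ref{lem:orth} and the
normalization $\|\ph_0\|=1$ show that the functions
$XGe_{\nu_n}=\al_n^{-1/2}\ph_{\la_n}$, $n\in\bZ$, are orthonormal. The
invertible operator $XG$ is therefore unitary, that is, $X$
solves~\eqref{eq:XSX} with $S=GG^*$. By Theorem~\ref{thm:fact}, the
spectral data determine $X$. Hence they determine $\ph_0=Xe_0$, then $p$
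and $v$ by~\eqref{eq:phi0}, and finally $q=v'+v^2$.
\end{proof}

\section{Reconstruction algorithm and concluding remarks}\label{sec:alg}

The proofs lead to the following procedure for a given $\sd\in\SD$:
\begin{enumerate}
\item add the pair $(\la_0,\al_0)=(0,1)$ and sum the series~\eqref{eq:H};
\item find $k_x$ from the scalar linear equation~\eqref{eq:K}, which is
uniquely solvable because $S$ is uniformly positive;
\item compute $\ph_0(x)=1+\int_0^xk_x(t)\,dt$;
\item set $p=\myIm(\ph_0'/\ph_0)$, $v=-\myRe(\ph_0'/\ph_0)$, and
$q=v'+v^2$.
\end{enumerate}

For example, let $\la_n=\pi n$ for all $n$, and let all $\al_n$ equal $1$
except for $\al_m=1/(1+c)$, where $m\ne0$ and $c>-1$. Then
$H=ce_{\pi m}$, $k_x(t)=-H(t)/(1+cx)$ for $t<x$, and the potentials are
obtained from
\[
    \ph_0(x)=1-\frac{c\,e^{i\pi mx}\sin\pi mx}{\pi m(1+cx)}.
\]

The value $\al_0=1$ matters only in the proof of uniqueness. The
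construction of Section~\ref{sec:ex} works for every $\al_0>0$, and by
Theorem~\ref{thm:uniq} it always returns the same pencil. The
independence of $\al_0$, established in~\cite{HP} by double commutation,
is thus a consequence of the argument given here.

\end{document}
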